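\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand\bR{{\mathbb R}}
\newcommand\bC{{\mathbb C}}
\newcommand\cK{{\mathcal K}}
\newcommand\cR{{\mathcal R}}
\newcommand\eps{\varepsilon}
\newcommand\rmd{\mathrm{d}}
\newcommand\rme{\mathrm{e}}
\newcommand\rmi{\mathrm{i}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}

\begin{document}

\title[Convergence for all times]{Convergence for all times of singularly scaled Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For real $V$ of the Faddeev--Marchenko class, the operators
\[
  S_\eps=-\frac{\rmd^2}{\rmd x^2}+\frac1{\eps^2}V\Bigl(\frac x\eps\Bigr)
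\]
are known to converge in the norm resolvent sense as $\eps\to0$. We prove that $g(S_\eps)$ converges in norm, uniformly over all Borel functions $g$ with a common bounded majorant vanishing at infinity. In particular, the dynamics converge uniformly on the whole time axis. Norm resolvent convergence improves in this way whenever $R\int_{|x|>R}|V|$ is bounded, and this condition is optimal. For potentials with finitely many bound states, with no decay assumed, we give a necessary and sufficient condition for the wave dynamics, and for the time-averaged Schr\"odinger dynamics, to converge uniformly in time to those of a scale-invariant point interaction.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the mode in which the Schr\"odinger operators
\[
  S_\eps:=-\frac{\rmd^2}{\rmd x^2}+V_\eps(x),\qquad
  V_\eps(x):=\frac1{\eps^2}V\Bigl(\frac x\eps\Bigr),
\]
on the line converge as $\eps\to0$. The potential $V$ is always real and locally integrable. For suitable $V$ the functions $V_\eps$ approximate $\delta'$, and the limit of $S_\eps$ serves as the Hamiltonian with a $\delta'$-potential.

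Norm resolvent convergence was proved by Albeverio, Cacciapuoti and Finco~\cite{ACF} for exponentially decaying $V$ of nonzero mean, and by Golovaty and Hryniv~\cite{GH1} for compactly supported $V$. The latter authors then obtained the following result.

\begin{thmA}[{\cite[Theorem 1.1]{GH2}}]
Let $V$ be of the Faddeev--Marchenko class, that is, $\int(1+|x|)|V|\,\rmd x<\infty$. Then $S_\eps$ converges in the norm resolvent sense to an operator $S_0$ acting as $-y''$ on $\bR\setminus\{0\}$. If $u''=Vu$ has a nontrivial bounded solution and $\theta:=u(+\infty)/u(-\infty)$, the interface conditions are $y(0+)=\theta y(0-)$, $\theta y'(0+)=y'(0-)$. Otherwise they are $y(0\pm)=0$.
\end{thmA}

There are versions for two-scale and Coulomb-like potentials~\cite{G1,G2}. Resolvent convergence, however, controls only continuous functions of the operators, and it controls the dynamics only on bounded time intervals. By itself it does not give convergence of scattering data, as is stressed in the recent paper~\cite{CNS} on $\delta$-potentials.

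The known results on large times concern wave operators. Their continuity in the interaction was studied in~\cite{BG}, and their convergence for scaled potentials in dimension three in~\cite{DMSY,GY}. Closest to our setting, Kellendonk and Richard~\cite[Proposition 13]{KR} proved that the wave operators of $S_\eps$ converge in norm at bounded energies when $V$ decays sufficiently fast. For such $V$, their result is a counterpart of~\eqref{eq:borel} below.

Our first theorem strengthens the conclusion of Theorem~A on the whole Faddeev--Marchenko class, and applies beyond it. Put
\[
 \tau(r):=\sup_{R\ge r}R\int_{|x|>R}|V|\,\rmd x,\qquad
 d(\eps):=\sup_{0<\eps'\le\eps}\|(S_{\eps'}-\rmi)^{-1}-(S_0-\rmi)^{-1}\|.
\]

\begin{thm}\label{thm:norm}
Assume that $\tau(0)<\infty$ and that $S_\eps$ converges in the norm resolvent sense to a self-adjoint operator $S_0$. Then there are $C,\eps_0>0$ such that
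\begin{equation}\label{eq:rate}
 \|g(S_\eps)-g(S_0)\|\le C\inf_{R\ge1}\Bigl(R\,d(\eps)+\frac{\tau(R/\eps)}R\Bigr)\sup|g|
\end{equation}
for all $\eps\le\eps_0$ and all bounded Borel functions $g$ vanishing outside $(-1,1)$. Moreover, for every bounded $\phi\ge0$ that vanishes at infinity,
\begin{gather}
 \sup\bigl\{\|g(S_\eps)-g(S_0)\| : g\text{ Borel},\ |g|\le\phi\bigr\}\to0,\label{eq:borel}\\
 \sup_{t\in\bR}\bigl\|(\rme^{-\rmi tS_\eps}-\rme^{-\rmi tS_0})(S_0-\rmi)^{-1}\bigr\|\to0\label{eq:alltimes}
\end{gather}
as $\eps\to0$. In particular, all this holds for every $V$ of the Faddeev--Marchenko class, with $S_0$ of Theorem~A.
\end{thm}

Thus the spectral projections converge in norm, uniformly over all Borel subsets of a bounded interval. For compactly supported $V$ the rate in~\eqref{eq:rate} is that of the resolvents, and it is always $O(d(\eps)^{1/2})$. The theorem admits tails $V=O(x^{-2})$ and limits of Bessel type. Some cut-off at high energies is needed, since $\sup_t\|\rme^{-\rmi tS_\eps}-\rme^{-\rmi tS_0}\|$ does not depend on $\eps$ by scaling.

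We next drop all decay assumptions and ask when a point interaction is a valid model for all times. Call $V$ \emph{non-oscillatory} if the nontrivial real solutions of $u''=Vu$ have finitely many zeros. Then both ends of the line are in the limit point case, and the negative spectrum of $S_1$ consists of finitely many eigenvalues~\cite{Har,Wei}. Fix any such solution $u$. For $N\ge2$ and large $L$ set
\begin{gather*}
 \kappa(J):=\frac1{|J|^2}\int_Ju^2\,\rmd x\int_J\frac{\rmd x}{u^2}-1\ge0,\\
 \cK(N,L):=\sum_{|n|\ge N}\kappa\bigl([(n-1)L,(n+1)L]\bigr).
\end{gather*}
By a \emph{scale-invariant point interaction} we mean the operator $-y''$ on the functions in $W_2^2(\bR\setminus\{0\})$ satisfying
\[
 \mathsf p\begin{pmatrix}y(0+)\\y(0-)\end{pmatrix}=0,\qquad
 (I-\mathsf p)\begin{pmatrix}y'(0+)\\-y'(0-)\end{pmatrix}=0,
\]
where $\mathsf p$ is an orthogonal projector in $\bC^2$. These operators include the limits in Theorem~A and the free operator $S$. We write $B_\eps:=|S_\eps|^{1/2}$ for $\eps\ge0$.

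\begin{thm}\label{thm:iff}
Let $V$ be non-oscillatory and let $S_0$ be a scale-invariant point interaction. The following are equivalent, all convergence being as $\eps\to0$:
\begin{itemize}
\item[(a)] $\sup_{t\in\bR}\|\rme^{-\rmi tB_\eps}f-\rme^{-\rmi tB_0}f\|\to0$ for every $f\in L_2(\bR)$;
\item[(b)] $\sup_{T>0}\frac1{2T}\int_{-T}^T\|\rme^{-\rmi tS_\eps}f-\rme^{-\rmi tS_0}f\|\,\rmd t\to0$ for every $f\in L_2(\bR)$;
\item[(c)] $S_\eps\to S_0$ in the strong resolvent sense, and
\begin{equation}\label{eq:E}
 \lim_{N\to\infty}\limsup_{L\to\infty}\cK(N,L)=0.
\end{equation}
\end{itemize}
\end{thm}

Sums of this kind were introduced by Bessonov and Denisov~\cite{BD1} to characterize the Szeg\H o class. In~\cite{BD2} they showed that, for a fixed Dirac operator or string, finiteness of such a sum is equivalent to scattering and to persistence of the wave front. Condition~\eqref{eq:E} is a version of theirs that is uniform over large scales.

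An extra logarithmic factor removes the averaging in (b).

\begin{thm}\label{thm:log}
Let $V$ and $S_0$ be as in Theorem~\ref{thm:iff}, and let $S_\eps\to S_0$ in the strong resolvent sense. If $(\log N)^2\cK(N,L)\to0$ as $N,L\to\infty$, then
\begin{equation}\label{eq:U}
 \sup_{t\in\bR}\|\rme^{-\rmi tS_\eps}f-\rme^{-\rmi tS_0}f\|\to0\qquad\text{for every }f\in L_2(\bR).
\end{equation}
\end{thm}

Finally, the tail condition of Theorem~\ref{thm:norm} cannot be relaxed by any unbounded factor, and the averaging in Theorem~\ref{thm:iff} cannot be omitted.

\begin{thm}\label{thm:sharp}
In each of the following cases there is a smooth non-oscillatory $V$ such that $S_\eps\to S$ in the norm resolvent sense and the stated properties hold.
\begin{itemize}
\item[(i)] For a given positive nondecreasing unbounded function $w$ on $[0,\infty)$, we have $(1+x^2)|V(x)|\le w(|x|)$ and $R\int_{|x|>R}|V|\le w(R)$ for all $x$ and $R$, but {\rm(a)} and {\rm(b)} fail. Hence~\eqref{eq:borel} and~\eqref{eq:alltimes} fail as well.
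\item[(ii)] We have $\cK(N,L)\le C/\log N$ for all $N\ge2$ and $L>0$, so that {\rm(a)} and {\rm(b)} hold, but~\eqref{eq:U} fails.
\end{itemize}
\end{thm}

The best power of the logarithm in Theorem~\ref{thm:log} therefore lies between $1$ and $2$. We do not determine it.

We prove Theorem~\ref{thm:norm} in two steps. Section~\ref{sec:loc} extracts uniform local estimates from resolvent convergence. Section~\ref{sec:prox} compares two operators of the family on dyadic energy intervals, by Kato's method of smooth perturbations~\cite{Kato2}, and sums over the intervals. In Section~\ref{sec:Weyl} we express~\eqref{eq:E} through Weyl solutions. Theorems~\ref{thm:iff} and~\ref{thm:log} are proved in Section~\ref{sec:dyn}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:ex}.

\smallskip\noindent\emph{Notations.} The norms in $L_2(\bR)$ and $L_2(-r,r)$ are $\|\cdot\|$ and $\|\cdot\|_{(r)}$, and $\hat f(k):=\int f(x)\rme^{-\rmi kx}\,\rmd x$. We write $\ell_\eps y:=-y''+V_\eps y$, and $E_\eps$ is the spectral measure of $S_\eps$. Constants $C$ do not depend on $\eps$. The unitary dilations $U_af:=a^{1/2}f(a\,\cdot)$ satisfy
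\begin{equation}\label{eq:scale}
 U_aS_\eps U_a^{-1}=a^{-2}S_{\eps/a},
\end{equation}
and this passes to the limit $\eps=0$.

\section{Local estimates at low energies}\label{sec:loc}

In this section and the next, the assumptions of Theorem~\ref{thm:norm} are in force. Thus $V\in L_1(\bR)$ and
\begin{equation}\label{eq:tail}
 \int_{|x|>R}|V_\eps|\,\rmd x\le\frac{\tau(R/\eps)}R\le\frac{\tau(0)}R .
\end{equation}

\subsection{Behaviour near the origin}
Let $y,y'$ be locally absolutely continuous, with $\ell_\eps y\in L_{2,\rm loc}$. On every unit interval $J\subset\{|x|\ge1\}$,
\begin{equation}\label{eq:ell}
 \max_J(|y|+|y'|)\le C\bigl(\|y\|_{L_2(J)}+\|\ell_\eps y\|_{L_2(J)}\bigr).
\end{equation}
To see this, combine the following inequalities on $J$, with $\sigma$ small:
\begin{gather*}
 \max|y'|\le C\|y\|_{L_2}+\|y''\|_{L_1},\qquad
 \|y''\|_{L_1}\le\|\ell_\eps y\|_{L_2}+\tau(0)\max|y|,\\
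 \max|y|\le\sigma\max|y'|+\sigma^{-1/2}\|y\|_{L_2}.
\end{gather*}
For $R\ge1$ let $0\le\eta_R\le1$ be a smooth function equal to $1$ on $[-R,R]$ and to $0$ outside $[-R-1,R+1]$, with derivatives bounded uniformly in $R$. Then $\eta_Ry\in\dom S_\eps$, and~\eqref{eq:ell} gives
\begin{equation}\label{eq:cut}
 \|(S_\eps\pm\rmi)\eta_Ry\|\le C\bigl(\|y\|_{(R+1)}+\|\ell_\eps y\|_{(R+1)}\bigr).
\end{equation}

\begin{lem}\label{lem:nonconc}
There are $r\in(0,1)$ and $\eps_0>0$ such that, for $\eps\le\eps_0$ and all $y$ as above,
\[
 \|y\|_{(r)}\le\tfrac1{10}\bigl(\|y\|_{(2)}+\|\ell_\eps y\|_{(2)}\bigr).
\]
\end{lem}

\begin{proof}
The operator $1_{(-1,1)}(S_0-\rmi)^{-1}$ is a norm limit of compact operators, so it is compact. Hence $\|1_{(-r,r)}(S_0-\rmi)^{-1}\|\to0$ as $r\to0$. It follows that $\|1_{(-r,r)}(S_\eps-\rmi)^{-1}\|$ is as small as we wish for small $r$ and $\eps$. Apply this operator to $(S_\eps-\rmi)\eta_1y$ and use~\eqref{eq:cut}.
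\end{proof}

Iterating this inequality over scales gives a power gain at low energies.

\begin{lem}\label{lem:low}
There is $\alpha\in(0,\frac12]$ such that, for $\eps\le\eps_0$, $0<\lambda\le1$ and $y\in\ran E_\eps([-4\lambda^2,4\lambda^2])$,
\[
 \|y\|_{(1)}+\sup_{|x|\ge1}|y(x)|\le C\lambda^\alpha\|y\|.
\]
\end{lem}

\begin{proof}
Let $\|y\|=\frac14$, so that $\|S_\eps y\|\le\lambda^2$. For $\rho\ge1$ put $a=\rho/r$ and apply Lemma~\ref{lem:nonconc} to $U_ay$, with $\eps/a$ in place of $\eps$. With $q:=2/r$ this gives
\[
 \|y\|_{(\rho)}\le\tfrac1{10}\bigl(\|y\|_{(q\rho)}+r^{-2}(\rho\lambda)^2\bigr).
\]
Choose $\alpha\in(0,\frac12]$ with $q^\alpha\le5$, and let $M:=\sup_{\rho\ge1}(\rho\lambda)^{-\alpha}\|y\|_{(\rho)}<\infty$. The quantity under the supremum is at most $1$ if $\rho\lambda\ge1$, and at most $M/2+r^{-2}/10$ otherwise. Hence $M\le C$, which bounds $\|y\|_{(1)}$.

For $|x|\ge1$ put $a=\min\{|x|,1/\lambda\}$ and apply~\eqref{eq:ell} to $U_ay$ at the point $x/a$. If $a=|x|$, we get
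\[
 a^{1/2}|y(x)|\le C\bigl(\|y\|_{(2a)}+a^2\lambda^2\bigr)\le C(a\lambda)^\alpha .
\]
If $a=1/\lambda$, we get $a^{1/2}|y(x)|\le C$. In both cases $|y(x)|\le C\lambda^\alpha$.
\end{proof}

After decreasing $\eps_0$, we have
\begin{equation}\label{eq:gap}
 E_\eps([-4,0])=0,\qquad \eps\le\eps_0 .
\end{equation}
Indeed, letting $\lambda\to0$ in Lemma~\ref{lem:low} shows that zero is not an eigenvalue. If the negative spectrum of $S_1$ accumulated at zero, then by~\eqref{eq:scale} every negative number would lie in $\sigma(S_\eps)$ for arbitrarily small $\eps$, and so in $\sigma(S_0)$. But $(S_0-\rmi)^{-1}-(S-\rmi)^{-1}$ is a norm limit of compact operators, whence $\sigma_{\rm ess}(S_0)=[0,\infty)$. So the negative spectrum of $S_1$ is separated from zero, and that of $S_\eps$ tends to $-\infty$.

\subsection{Smoothing estimates}

\begin{lem}\label{lem:smooth}
Let $\eps\le\eps_0$, $y\in\ran E_\eps([\frac14,4])$ and $y_t:=\rme^{-\rmi tS_\eps}y$. Then
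\[
 \int_\bR\|y_t\|_{(1)}^2\,\rmd t+\sup_{|x|\ge1}\int_\bR|y_t(x)|^2\,\rmd t\le C\|y\|^2 .
\]
\end{lem}

\begin{proof}
The eigenfunction expansion for integrable potentials~\cite[Ch.~5]{Yaf} gives
\[
 y_t(x)=\frac1{\sqrt{2\pi}}\sum_\pm\int_{1/2}^2\rme^{-\rmi tk^2}e_\pm(x,k)\,c_\pm(k)\,\rmd k,
 \qquad \sum_\pm\|c_\pm\|^2=\|y\|^2,
\]
where $e_\pm$ are the scattering solutions of $\ell_\eps e=k^2e$. On each half-line, $e_\pm$ is a combination of the Jost solution for that end and its conjugate, with coefficients of modulus at most one. The Volterra equation for the Jost solution and~\eqref{eq:tail} give $|e_\pm(x,k)|\le2\exp(2\tau(0)/r)$ for $|x|\ge r$. By Lemma~\ref{lem:nonconc},
\[
 \|e_\pm\|_{(r)}\le\tfrac12\|e_\pm\|_{(2)}\le\tfrac12\|e_\pm\|_{(r)}+C,
\]
so $\|e_\pm\|_{(1)}\le C$. Plancherel's theorem in $t$ bounds $\int|y_t(x)|^2\,\rmd t$ by $C\sum_\pm\int|e_\pm(x,k)c_\pm(k)|^2\,\rmd k$, and the lemma follows.
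\end{proof}

\section{Proximity of the spectral measures}\label{sec:prox}

Fix $\eps\le\eps_0$ and $R\ge1$, and put $\omega:=Rd(\eps)+\tau(R/\eps)/R$. We compare $H:=S_{\eps'}$ and $H':=S_{\eps''}$ for arbitrary $\eps',\eps''\in(0,\eps]$. Their spectral measures are denoted by $E$ and $E'$. Constants do not depend on $R$, $\eps'$ or $\eps''$. For $y\in\dom H$ and $z\in\dom H'$ set
\[
 \mathfrak b(y,z):=\la Hy,z\ra-\la y,H'z\ra=\int(V_{\eps'}-V_{\eps''})\,y\bar z\,\rmd x .
\]
With $\eta=\eta_R$ we have the identity
\[
 \mathfrak b(\eta y,\eta z)=\bigl\la[(H'-\rmi)^{-1}-(H-\rmi)^{-1}](H-\rmi)\eta y,\,(H'+\rmi)\eta z\bigr\ra .
\]
Splitting the integral by $1=\eta^2+(1-\eta^2)$ and using~\eqref{eq:cut}, we obtain
\begin{multline}\label{eq:b}
 |\mathfrak b(y,z)|\le\int_{|x|>R}(|V_{\eps'}|+|V_{\eps''}|)\,|yz|\,\rmd x\\
 +Cd(\eps)\bigl(\|y\|_{(R+1)}+\|Hy\|_{(R+1)}\bigr)\bigl(\|z\|_{(R+1)}+\|H'z\|_{(R+1)}\bigr).
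\end{multline}

\begin{lem}\label{lem:blocks}
Let $\Delta_j:=(4^{-j},4^{1-j}]$, $j\ge0$. For every Borel $g$ with $|g|\le1$,
\[
 \bigl\|E'(\Delta_j)\bigl(g(H)-g(H')\bigr)E(\Delta_l)\bigr\|\le C\omega\,2^{-\alpha|j-l|}.
\]
\end{lem}

\begin{proof}
Conjugation by $U_a$ with $a=2^{\min\{j,l\}}$ lowers both indices by $\min\{j,l\}$. It rescales $g$ and replaces $\eps',\eps''$ by smaller numbers. Taking adjoints if necessary, we may therefore assume that $l=0$.

\emph{Case $j\le1$.} Put $X:=E'([\frac14,4])E([\frac14,4])$. For $y,z$ in the ranges of $E([\frac14,4])$ and $E'([\frac14,4])$ respectively,
\[
 \frac{\rmd}{\rmd t}\la\rme^{\rmi tH'}X\rme^{-\rmi tH}y,z\ra
 =-\rmi\,\mathfrak b(\rme^{-\rmi tH}y,\rme^{-\rmi tH'}z).
\]
Lemma~\ref{lem:smooth} applies to $y$, $Hy$, $z$ and $H'z$. It gives, for instance, $\int\|y_t\|_{(R+1)}^2\,\rmd t\le CR\|y\|^2$. By~\eqref{eq:b} and~\eqref{eq:tail}, the derivative has $L_1$-norm at most $C\omega\|y\|\|z\|$. So $\rme^{\rmi tH'}X\rme^{-\rmi tH}$ has a weak limit $\Omega$ as $t\to+\infty$, and $\|\Omega-X\|\le C\omega$. This limit intertwines the two groups, hence $\Omega g(H)=g(H')\Omega$. Therefore $\|Xg(H)-g(H')X\|\le C\omega$, which implies the claim.

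\emph{Case $j\ge2$.} Put $X:=E'(\Delta_j)E(\Delta_0)$. Use Lemma~\ref{lem:low} in~\eqref{eq:b}, with $\lambda=1$ for $y,Hy$ and with $\lambda=2^{-j}$ for $z,H'z$. This yields $\|XH-H'X\|\le C\omega2^{-\alpha j}$. Since $\|XH\|\ge\|X\|$ and $\|H'X\|\le\frac14\|X\|$, we get $\|X\|\le C\omega2^{-\alpha j}$. The operator to be estimated is $Xg(H)-g(H')X$, and its norm is at most $2\|X\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Let $|g|\le1$ vanish outside $(-1,1)$. Put $P:=E([-4,4])$ and $P':=E'([-4,4])$. Then
\[
 g(H)-g(H')=P'\bigl(g(H)-g(H')\bigr)P+(I-P')g(H)-g(H')(I-P).
\]
By~\eqref{eq:gap}, $P=\sum_lE(\Delta_l)$ and $P'=\sum_jE'(\Delta_j)$. Lemma~\ref{lem:blocks} and the Schur test bound the first term by $C\omega$. For $X:=(I-P')E([-1,1])$ we have
\[
 \bigl(2^{-1/2}-\tfrac14\bigr)\|X\|\le\|X(H-\rmi)^{-1}-(H'-\rmi)^{-1}X\|\le2d(\eps).
\]
This bounds the second term, and the third is symmetric. Thus $\|g(H)-g(H')\|\le C\omega$.

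Take $\eps'=\eps$ and let $\eps''\to0$. This proves~\eqref{eq:rate} for continuous $g$. Given a vector $f$, a Borel $g$ can be approximated in $L_2$ of the spectral measures of $f$ for $S_\eps$ and $S_0$ by continuous functions with the same bound and with support in $(-1,1)$. Hence~\eqref{eq:rate} holds in general.

The choice of a large fixed $R$ shows that the infimum in~\eqref{eq:rate} tends to zero. By~\eqref{eq:scale}, the same estimate holds for the interval $(-\Lambda,\Lambda)$, with $\eps\sqrt\Lambda$ in place of $\eps$. The part of $g$ outside this interval contributes at most $2\sup_{|\lambda|\ge\Lambda}\phi(\lambda)$, and~\eqref{eq:borel} follows. Taking $g(\lambda)=\rme^{-\rmi t\lambda}/(\lambda-\rmi)$ and using $d(\eps)\to0$, we get~\eqref{eq:alltimes}. Finally, $\tau(0)\le\int|xV|\,\rmd x$, so Theorem~A gives the last assertion.
\end{proof}

\section{Asymptotics of Weyl solutions}\label{sec:Weyl}

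From now on $V$ is only assumed to be non-oscillatory. We work on the right half-line; the left one is treated by reflection.

\subsection{A monotone quantity}
For small $\eps$ the function $\rho(x):=u(x/\eps)^2$ is positive on $[1,\infty)$. Let $\nu>0$. The substitution $\psi=\sqrt\rho\,P$ turns $\ell_\eps\psi=-\nu^2\psi$ into the system
\begin{equation}\label{eq:PQ}
 P'=-\nu Q/\rho,\qquad Q'=-\nu\rho P .
\end{equation}

\begin{lem}\label{lem:Weyl}
For each $X>1$ take a solution of~\eqref{eq:PQ} with $P(X),Q(X)>0$, normalized by $P(1)+Q(1)=1$. As $X\to\infty$, these solutions converge locally uniformly to a solution with $P,Q>0$. The function $\psi=\sqrt\rho\,P$ is the Weyl solution, and
\[
 \nu\int_x^\infty\psi^2\le\rme^{-2\nu(x-1)},\qquad x\ge1 .
\]
\end{lem}

\begin{proof}
The approximating solutions are positive and decreasing on $[1,X]$, and
\[
 (PQ)'=-\nu(Q^2/\rho+\rho P^2)\le-2\nu PQ .
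\]
Hence $\nu\int_x^X\rho P^2\le P(x)Q(x)\le\rme^{-2\nu(x-1)}$. Every subsequential limit thus gives a nontrivial square integrable solution, which is unique up to a factor. In the limit $P$ and $Q$ are nonnegative and nonincreasing. If one of them had a zero, it would vanish on a half-line and the solution would be trivial.
\end{proof}

Let $-\nu_j^2$ be the negative eigenvalues of $S_1$, and let $e_{j,\eps}$ be the corresponding normalized eigenfunctions of $S_\eps$. The lemma, applied for one value of $\eps$, and scaling give
\begin{equation}\label{eq:eig}
 \|e_{j,\eps}\|_{L_2(x,\infty)}\le C\rme^{-\nu_jx/\eps},\qquad x\ge0 .
\end{equation}

Now let $\nu=1$, and allow any positive multiple of $(P,Q)$. Put
\[
 m:=\frac Q{\rho P},\qquad \mu:=m+\frac1m-2,\qquad
 v_\eps:=\rme^x\psi,\qquad \Phi_\eps:=\rme^{2x}PQ=mv_\eps^2 .
\]
Then~\eqref{eq:PQ} gives
\begin{equation}\label{eq:Phi}
 \Phi_\eps'=-\mu\Phi_\eps=-(\Phi_\eps/v_\eps-v_\eps)^2 .
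\end{equation}
So $\Phi_\eps$ is nonincreasing, and
\[
 K_\eps(R):=\int_R^\infty\mu\,\rmd x=\log\frac{\Phi_\eps(R)}{\Phi_\eps(\infty)}\in[0,\infty].
\]
Since $|v_\eps-\Phi_\eps^{1/2}|\le|\Phi_\eps/v_\eps-v_\eps|$, we also have
\begin{equation}\label{eq:v}
 \int_R^\infty\bigl(v_\eps-\Phi_\eps^{1/2}\bigr)^2\,\rmd x\le\Phi_\eps(R)-\Phi_\eps(\infty).
\end{equation}

\subsection{Relation to the zero-energy solution}
Let $J_n:=[n-1,n+1]$ and $\kappa_n:=\frac14\int_{J_n}\rho\int_{J_n}\rho^{-1}-1$. These numbers are the terms of $\cK(N,1/\eps)$. The next lemma is a form of the entropy estimate of Bessonov and Denisov~\cite{BD1}. We include a direct proof.

\begin{lem}\label{lem:entropy}
There is an absolute constant $C$ such that, for $N\ge2$:
\begin{itemize}
\item[(i)] if $K_\eps(N-1)\le1$, then $\sum_{n\ge N}\kappa_n\le CK_\eps(N-1)$;
\item[(ii)] if $\sum_{n\ge N}\kappa_n\le1$, then $K_\eps(N)\le C\sum_{n\ge N}\kappa_n$.
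\end{itemize}
\end{lem}

\begin{proof}
Let $\gamma(s):=2\cosh s-2$. We use the inequalities $\gamma(s)\ge s^2$ and $|2\sinh s|\le\gamma(s)+2\gamma(s)^{1/2}$, as well as $\gamma(s+s')\le C(\gamma(s)+s'^2)$ for bounded $s'$. Note that
\begin{equation}\label{eq:min}
 \min_{c\in\bR}\int_{J_n}\gamma(\log\rho-c)\,\rmd x=4\bigl(\sqrt{1+\kappa_n}-1\bigr).
\end{equation}
For $z:=\log(Q/P)$ we have $\mu=\gamma(z-\log\rho)$ and $z'=2\sinh(z-\log\rho)$.

(i) Let $\mu_n:=\int_{J_n}\mu\le1$. The oscillation of $z$ on $J_n$ is at most $C\mu_n^{1/2}$. Taking $c=z(n)$ in~\eqref{eq:min} gives $\kappa_n\le C\mu_n$, and we sum over $n$.

(ii) Let $c_n$ be the minimizer in~\eqref{eq:min}. Comparing $c_n$ and $c_{n+1}$ with $\log\rho$ on $[n,n+1]$, we get $|c_n-c_{n+1}|^2\le4(\kappa_n+\kappa_{n+1})$. Let $c(x)$ be piecewise linear with $c(n)=c_n$, and put $\sigma:=\log\rho-c$. Then
\[
 \int_N^\infty\bigl(\gamma(\sigma)+c'^2\bigr)\,\rmd x\le C\sum_{n\ge N}\kappa_n .
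\]
Now form $z$ and $\mu$ from the solution of~\eqref{eq:PQ} that is positive on $[1,X]$ and has $z(X)=c(X)$. For $y:=z-c$ we have $\mu=\gamma(y-\sigma)$ and $y'=2\sinh(y-\sigma)-c'$. The addition formulas give
\[
 \Bigl(2\log\cosh\frac y2\Bigr)'=\mu-\gamma(\sigma)+(2\sinh\sigma-c')\tanh\frac y2 .
\]
We have $|\tanh\frac y2|\le\min\{1,\mu^{1/2}+\gamma(\sigma)^{1/2}\}$. So the last term is at most $\frac12\mu+C(\gamma(\sigma)+c'^2)$ in modulus. Integrating over $[N,X]$ and using $y(X)=0$, we find that $\int_N^X\mu\le C\sum_{n\ge N}\kappa_n$. It remains to let $X\to\infty$, using Lemma~\ref{lem:Weyl} and Fatou's lemma.
\end{proof}

Consequently, \eqref{eq:E} is equivalent to the relation
\begin{equation}\label{eq:K}
 \lim_{R\to\infty}\limsup_{\eps\to0}K_\eps(R)=0
\end{equation}
together with its analogue on the left half-line.

\section{Convergence of the dynamics}\label{sec:dyn}

Let $S_0$ be a scale-invariant point interaction. Identify $L_2(\bR)$ with $L_2(\bR_+;\bC^2)$ and diagonalize $\mathsf p$. Then $S_0$ becomes a direct sum of Dirichlet or Neumann Laplacians, so it is nonnegative and absolutely continuous. By the method of images, for every $f$ there are $g^\pm,F\in L_2(\bR)$ such that, as $t\to+\infty$,
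\begin{equation}\label{eq:free}
\begin{aligned}
 \rme^{-\rmi tB_0}f&=g^+(\cdot-t)+g^-(\cdot+t)+o(1),\\
 \rme^{-\rmi tS_0}f&=\rme^{-\rmi tS}F+o(1).
\end{aligned}
\end{equation}

Let (a$'$) denote statement (b) with $B_\eps,B_0$ in place of $S_\eps,S_0$. Clearly (a) implies (a$'$). By the Laplace transform, (b) implies $S_\eps\to S_0$, and (a$'$) implies $B_\eps\to B_0$, in the strong resolvent sense. These two convergences are equivalent, since $\varphi(S_\eps)=\varphi(B_\eps^2)$ for compactly supported $\varphi$ and small $\eps$.

We may therefore assume both of them throughout this section. Then both groups converge strongly, uniformly on bounded time intervals. Also, $\cR_\eps(\nu):=(S_\eps+\nu^2)^{-1}\to\cR_0(\nu)$ strongly for $\nu>0$, because the negative eigenvalues tend to $-\infty$. All the operators commute with complex conjugation, so it is enough to prove (a) and~\eqref{eq:U} for $t\ge0$.

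\subsection{Time averages}
The first lemma is an averaged form of the Birman--Kato invariance principle (cf.~\cite{Kato1}), uniform in $\eps$.

\begin{lem}\label{lem:inv}
Statements {\rm(a$'$)} and {\rm(b)} are equivalent.
\end{lem}

\begin{proof}
Let $(A_\eps,\varphi(k))$ be either $(B_\eps,k^2)$ or $(S_\eps,\sqrt k)$, and assume the averaged convergence for $A_\eps$. By density we may take $f=\chi_0(S_0)f$ with $\chi_0\in C_0^\infty(0,\infty)$. Put $f_\eps:=\chi_0(S_\eps)f$; then $f_\eps\to f$. The spectral measures of $f_\eps$ for $A_\eps$ are carried by a fixed compact set $\Sigma\subset(0,\infty)$. Let $\chi\in C_0^\infty(0,\infty)$ equal $1$ near $\Sigma$. The function
\[
 M(\xi,k,k'):=\chi(k)\chi(k')\exp\Bigl[-\xi^2\Bigl(\frac{\varphi(k)-\varphi(k')}{k-k'}\Bigr)^2\Bigr]
\]
is in the Schwartz class on $\bR^3$. Write it as $\iiint W(t,s,s')\rme^{-\rmi(t\xi+sk-s'k')}\,\rmd t\,\rmd s\,\rmd s'$ with $W$ in the same class.

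The rule $n_1(k)\overline{n_2(k')}\mapsto\la n_1(A_\eps)f_\eps,n_2(A_0)f\ra$ defines a distribution supported in $\Sigma\times\Sigma$. Applying it to $M(T(k-k'),k,k')$ gives
\begin{align*}
 I_\eps(T)&:=\frac1{\sqrt{4\pi}}\int\rme^{-t^2/4}
   \la\rme^{-\rmi tT\varphi(A_\eps)}f_\eps,\rme^{-\rmi tT\varphi(A_0)}f\ra\,\rmd t\\
 &=\iiint W(t,s,s')\la\rme^{-\rmi(tT+s)A_\eps}f_\eps,\rme^{-\rmi(tT+s')A_0}f\ra\,\rmd t\,\rmd s\,\rmd s' .
\end{align*}
This also holds for $\eps=0$, where $I_0(T)=\|f\|^2$. Let $\Theta_\eps(t):=\|\rme^{-\rmi tA_\eps}f_\eps-\rme^{-\rmi tA_0}f\|$. Subtracting and rotating the $(t,s)$-plane, we get
\[
 \bigl|I_\eps(T)-\|f\|^2\bigr|\le C\iint\frac{\Theta_\eps(tT+s)}{(1+t^2+s^2)^2}\,\rmd t\,\rmd s
 \le C\int\frac{\Theta_\eps(t\sqrt{1+T^2})}{(1+t^2)^{3/2}}\,\rmd t .
\]
The right-hand side is bounded by a constant times the supremum of the averages of $\Theta_\eps$ over symmetric intervals, which tends to zero. Hence
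\[
 \int\rme^{-t^2/4}\|\rme^{-\rmi tT\varphi(A_\eps)}f_\eps-\rme^{-\rmi tT\varphi(A_0)}f\|^2\,\rmd t\to0
\]
uniformly in $T$. This gives the averaged convergence for the other group.
\end{proof}

\subsection{The wave front and the resolvent}
Let $f,g\in L_2(\bR)$ be supported in $[-b,b]$, where $b\ge1$. Put $g_T:=g(\cdot-T)$ and
\[
 D_{\eps,T}(s):=\bigl\la[\cos((T+s)B_\eps)-\cos((T+s)B_0)]f,\,g_T\bigr\ra .
\]

\begin{lem}\label{lem:front}
For each $\nu>0$, uniformly in $T\ge2b$ as $\eps\to0$,
\[
 \nu\rme^{\nu T}\bigl\la[\cR_\eps(\nu)-\cR_0(\nu)]f,g_T\bigr\ra
 =\int_{-2b}^\infty\rme^{-\nu s}D_{\eps,T}(s)\,\rmd s+o(1).
\]
\end{lem}

\begin{proof}
The wave equation for a semibounded Schr\"odinger operator has unit speed of propagation (see, e.g.,~\cite{Sik}; adding a constant to the potential does not affect this). The same is true for $S_0$, by the method of images. Thus
\begin{equation}\label{eq:speed}
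 \la\cos(t\sqrt{S_\eps})f,g_T\ra=0,\qquad 0\le t\le T-2b,\quad\eps\ge0 .
\end{equation}
Here the cosine is hyperbolic on the negative spectrum.

Let $f_+:=f-\sum_j\la f,e_{j,\eps}\ra e_{j,\eps}$. Then $f_+\to f$, since $e_{j,\eps}\to0$ weakly. By the spectral theorem,
\[
 \nu\rme^{\nu T}\la\cR_\eps(\nu)f_+,g_T\ra
 =\int_{-T}^\infty\rme^{-\nu s}\la\cos((T+s)B_\eps)f_+,g_T\ra\,\rmd s .
\]
By~\eqref{eq:eig}, $|\la e_{j,\eps},g_T\ra|\le C\rme^{-\nu_j(T-b)/\eps}$. So replacing $f_+$ by $f$ on the left causes an error $o(1)$, uniformly in $T$. For $-T\le s\le-2b$, the same bound and~\eqref{eq:speed} show that the scalar product on the right is at most $C\sum_j\rme^{\nu_j(s+b)/\eps}$ in modulus. This part of the integral is therefore $o(1)$. In the remaining part we may replace $f_+$ by $f$. For $\eps=0$ the resulting formula is exact, and we subtract it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
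By Lemma~\ref{lem:inv}, it remains to prove two implications.

\emph{Statement {\rm(a$'$)} implies {\rm(c)}.} Choose a real $f$ supported in $[-b,b]$ such that $\cR_0(1)f=\rme^{-x}$ for $x>b$. On $(b,\infty)$ the function $\cR_\eps(1)f$ is a multiple of the Weyl solution, and the factor is positive for small $\eps$. Normalize $\psi$ to equal this function. Then $v_\eps\to1$ in $L_2(b,R)$ for every $R$.

For $g:=\rme^x1_{(0,1)}$ we have $\rme^T\la\cR_\eps(1)f,g_T\ra=\int_T^{T+1}v_\eps$. By~\eqref{eq:v}, this tends to $\Phi_\eps(\infty)^{1/2}$ as $T\to\infty$. Average the formula of Lemma~\ref{lem:front} over $T\in[2b,X]$ and let $X\to\infty$. Then (a$'$) gives
\[
 \Phi_\eps(\infty)\to1\qquad\text{as }\eps\to0 .
\]

Let $0<\delta<1$ and $R>b+18/\delta^2$, and suppose that $\Phi_\eps(R)\ge1+2\delta$. On the set $\{x\in[b,R]:v_\eps^2\le1+\delta\}$, equation~\eqref{eq:Phi} gives
\[
 (1/\Phi_\eps)'=v_\eps^{-2}(1-v_\eps^2/\Phi_\eps)^2\ge\delta^2/18 .
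\]
The function $1/\Phi_\eps$ is nondecreasing and takes values in $(0,1)$ on $[b,R]$. So this set has measure at most $18/\delta^2$. But its measure tends to $R-b$ as $\eps\to0$. Hence $\Phi_\eps(R)<1+2\delta$ for small $\eps$, and $\limsup_{\eps\to0}K_\eps(R)\le2\delta$. This proves~\eqref{eq:K}. The left half-line is treated in the same way, and~\eqref{eq:E} follows.

\emph{Statement {\rm(c)} implies {\rm(a)}.} By~\eqref{eq:K}, $\Phi_\eps(\infty)>0$ for small $\eps$. Normalize $\psi$ by $\Phi_\eps(\infty)=1$. Then~\eqref{eq:v} and~\eqref{eq:K} give
\begin{equation}\label{eq:v1}
 \lim_{R\to\infty}\limsup_{\eps\to0}\,\sup_{T\ge R}\|v_\eps-1\|_{L_2(T,T+1)}=0 .
\end{equation}
Let $f,g$ be supported in $[-b,b]$. For $x>b$ we have $\rme^x\cR_\eps(1)f=c_\eps v_\eps$ and $\rme^x\cR_0(1)f=c_0$, with some constants $c_\eps$ and $c_0$. Since $c_\eps v_\eps\to c_0$ in $L_2$ on bounded intervals, \eqref{eq:v1} implies $c_\eps\to c_0$. Treating $T\le R$ and $T\ge R$ separately, we conclude that
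\begin{equation}\label{eq:green}
 \sup_{T\ge0}\rme^{\nu T}\bigl|\la[\cR_\eps(\nu)-\cR_0(\nu)]f,g_T\ra\bigr|\to0
\end{equation}
for $\nu=1$. Since $f$ and $g$ are arbitrary compactly supported functions, \eqref{eq:scale} extends this to all $\nu>0$.

Let $\eps_n\to0$ and $T_n\to+\infty$. The functions $D_{\eps_n,T_n}$ are uniformly bounded. They are equicontinuous, because the spectral measures of $f$ for $B_{\eps_n}$ form a tight family. By Lemma~\ref{lem:front} and~\eqref{eq:green}, every subsequential limit has zero Laplace transform on $[-2b,\infty)$, and so vanishes there. Thus $D_{\eps_n,T_n}(s)\to0$ for $s=0,\pm1$. By density this holds for all $f,g\in L_2(\bR)$.

Now use the identity
\[
 \rme^{-\rmi TB}\sin B=\cos(TB)\sin B+\tfrac\rmi2\bigl[\cos((T+1)B)-\cos((T-1)B)\bigr].
\]
Since $\sin B_\eps\to\sin B_0$ strongly and $\sin B_0$ has dense range, we obtain
\[
 \bigl\la(\rme^{-\rmi T_nB_{\eps_n}}-\rme^{-\rmi T_nB_0})f,\,g_{T_n}\bigr\ra\to0
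 \qquad\text{for all }f,g\in L_2(\bR).
\]
The left half-line gives the same relation with $g_{-T_n}$. By~\eqref{eq:free},
\[
 \la\rme^{-\rmi T_nB_{\eps_n}}f,\rme^{-\rmi T_nB_0}f\ra\to\|f\|^2 .
\]
Both vectors have norm $\|f\|$, so their difference tends to zero. Together with convergence on bounded time intervals, this proves (a).
\end{proof}

\subsection{Removing the time average}
Assume (c), and keep the normalization $\Phi_\eps(\infty)=1$. Fix a compact interval $\Sigma\subset(0,\infty)$. Write $\Pi:=E_\eps(\Sigma)$, $B:=B_\eps$ and $\psi_x:=\rme^x\psi\,1_{(x,\infty)}$, where $x\ge2$ is a parameter.

\begin{lem}\label{lem:Y}
There are vectors $Y_\pm(x)\in\ran\Pi$ such that
\begin{gather*}
 \Pi\psi_x=\rme^{-\rmi xB}Y_+(x)+\rme^{\rmi xB}Y_-(x),\\
 \|Y_\pm(x)\|^2\le C\Phi_\eps(x),\qquad
 \|Y_\pm(x)-Y_\pm(x')\|^2\le C|\Phi_\eps(x)-\Phi_\eps(x')| .
\end{gather*}
\end{lem}

\begin{proof}
On $(1,\infty)$ we have $\ell_\eps=A^+A$, where $Ay:=\rho^{1/2}(\rho^{-1/2}y)'$ and $A^+$ is the formal adjoint. Also $A\psi=-m\psi$. For real $\eta\in C_0^\infty(1,\infty)$,
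\[
 \|A(\eta y)\|^2=\operatorname{Re}\la\ell_\eps y,\eta^2y\ra+\|\eta'y\|^2 .
\]
Hence $\|Ay\|_{L_2(2,\infty)}\le C\|y\|$ for $y\in\ran\Pi$.

Consider the system $\partial_tp=A^+q$, $\partial_tq=-Ap$, with space variable $\xi$. Any two solutions satisfy $\partial_t(p\bar p_1+q\bar q_1)=-\partial_\xi(p\bar q_1+q\bar p_1)$. For square integrable solutions this gives
\begin{equation}\label{eq:flux}
 \frac{\rmd}{\rmd x}\int_x^\infty(p\bar p_1+q\bar q_1)\big|_{t=x}\,\rmd\xi
 =-(p-q)\overline{(p_1-q_1)}\,\big|_{t=\xi=x}.
\end{equation}
For $y\in\ran\Pi$, the pair $p=\rme^{\mp\rmi tB}y$, $q=\mp\rmi AB^{-1}p$ is a solution. Taking $(p_1,q_1)=(p,q)$ in~\eqref{eq:flux}, we get $\int_2^\infty|(p-q)(x,x)|^2\,\rmd x\le C\|y\|^2$.

Next take the solution $(p_1,q_1)=\rme^t(\psi,m\psi)$. At $t=x$ its squared norm on $(x,\infty)$ is at most $\Phi_\eps(x)$. By~\eqref{eq:Phi}, $|(p_1-q_1)(x,x)|^2=-\Phi_\eps'(x)$. Define $Y_\pm(x)\in\ran\Pi$ by requiring that the integral in~\eqref{eq:flux} equal $2\la y,Y_\pm(x)\ra$ for all $y\in\ran\Pi$. Both estimates then follow from the Cauchy--Schwarz inequality. The definition also gives
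\[
 2\la y,\rme^{\mp\rmi xB}Y_\pm(x)\ra=\la y,\psi_x\ra\mp\rmi\la AB^{-1}y,m\psi_x\ra .
\]
Adding these two relations proves the decomposition.
\end{proof}

The next lemma uses the dyadic argument of Menshov and Rademacher.

\begin{lem}\label{lem:MR}
Let $Y$ be a continuous $L_2(\bR)$-valued function on $J=[x_0,x_0+2^n]$ such that $\sum_l\|Y(x_{l+1})-Y(x_l)\|^2\le\delta^2$ for all partitions of $J$. Then, for $c\in C_0^\infty(J)$,
\[
 \Bigl\|\int c(x)\rme^{\mp\rmi xB}Y(x)\,\rmd x-\hat c(\pm B)Y(x_0)\Bigr\|
 \le C\delta\bigl((n+1)\sup|\hat c|+\|c\|\bigr).
\]
\end{lem}

\begin{proof}
We may take $x_0=0$. Let $Y_j$ be the piecewise linear interpolant of $Y$ on the grid of step $2^j$. Then $\int_J\|Y-Y_0\|^2\,\rmd x\le C\delta^2$, so $Y-Y_0$ contributes at most $C\delta\|c\|$.

Let $\Lambda(x):=\max\{1-|x|,0\}$. Each of the $n+1$ functions $Y_j-Y_{j+1}$, $0\le j<n$, and $Y_n-Y(0)$ has the form $\sum_l\Lambda(2^{-j}x-l)d_l$ with $\sum_l\|d_l\|^2\le\delta^2$. Its contribution is $\sum_l\beta_l(\pm B)d_l$, where
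\[
 \beta_l(k)=\frac1{2\pi}\int\hat c(k+2^{-j}\xi)\hat\Lambda(\xi)\rme^{\rmi l\xi}\,\rmd\xi .
\]
Since $\hat\Lambda(\xi)=O(\xi^{-2})$, these are the Fourier coefficients of a periodic function bounded by $C\sup|\hat c|$. Hence $\sum_l|\beta_l(k)|^2\le C\sup|\hat c|^2$ for all $k$. By the Cauchy--Schwarz inequality in the spectral representation of $B$, the contribution is at most $C\delta\sup|\hat c|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The hypothesis implies (c), and hence (b). Below, $o(1)$ refers to the joint limit $\eps\to0$, $t\to+\infty$.

Let $\hat F\in C_0^\infty(0,\infty)$. Choose $\chi\in C_0^\infty(a,\infty)$, with $a>0$, equal to $1$ near $2\operatorname{supp}\hat F$. Put $G:=\chi(\cdot/t)\rme^{-\rmi tS}F$ and $c:=G+G'$. By non-stationary phase, $G-\rme^{-\rmi tS}F\to0$ in the Schwartz class. So $\|c\|$ and $\sup|G|$ are bounded, and
\[
 \hat c(k)=(1+\rmi k)\rme^{-\rmi tk^2}\hat F(k)+o(1)
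\]
uniformly in $k$. Lemma~\ref{lem:entropy} gives $\Phi_\eps(at)-1=o(\log^{-2}t)$. Since $c\,\rme^x=(G\rme^x)'$, we have $\int c(x)\psi_x\,\rmd x=v_\eps G$, and this is $G+o(1)$ by~\eqref{eq:v}.

By Lemma~\ref{lem:Y} the limit $Y_+(\infty)$ exists, and Lemma~\ref{lem:MR} applies to $Y_\pm$ with $x_0=at$, $n=O(\log t)$ and $\delta=o(1/\log t)$. As $\hat F$ vanishes on the negative axis, we obtain
\[
 \Pi\rme^{-\rmi tS}F=\rme^{-\rmi tS_\eps}(1+\rmi B)\hat F(B)Y_+(\infty)+o(1).
\]
Thus $\Pi\rme^{\rmi tS_\eps}\rme^{-\rmi tS}F$ changes only by $o(1)$ when $t$ is replaced by any $t'\ge t$. By reflection and density this holds for every $F\in L_2(\bR)$. By~\eqref{eq:free} it then holds for $\Pi\rme^{\rmi tS_\eps}\rme^{-\rmi tS_0}f$.

By (b), we can choose $t'\in[t,2t]$ so that $\rme^{\rmi t'S_\eps}\rme^{-\rmi t'S_0}f=f+o(1)$. Suppose that the spectral support of $f$ for $S_0$ lies in the interior of $\Sigma$. Then $\Pi f\to f$, and we conclude that $\la\rme^{\rmi tS_\eps}\rme^{-\rmi tS_0}f,f\ra\to\|f\|^2$. Such $f$, with varying $\Sigma$, are dense. This proves~\eqref{eq:U}.
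\end{proof}

\section{Sharpness of the assumptions}\label{sec:ex}

\subsection{A general construction}
In this section $h$ denotes a smooth real function with $|h|\le1$, and
\[
 H_h:=-\frac{\rmd^2}{\rmd x^2}+h''+h'^2 .
\]
The potential $V=h''+h'^2$ is non-oscillatory, with $u=\rme^h$, and $S_\eps=H_{h(\cdot/\eps)}$. Moreover,
\[
 \kappa(J)=\frac1{|J|^2}\iint_{J\times J}\bigl[\cosh(2h(x)-2h(x'))-1\bigr]\,\rmd x\,\rmd x'.
\]
So $\kappa(J)$ is comparable, with absolute constants, to the variance of $h$ on $J$.

\begin{lem}\label{lem:h}
If $h_n\to h$ almost everywhere, then $H_{h_n}\to H_h$ in the strong resolvent sense. If $h$ vanishes at infinity, then $H_{h(\cdot/\eps)}\to S$ in the norm resolvent sense.
\end{lem}

\begin{proof}
We have $(H_h+1)^{-1}=\rme^hL_h^{-1}\rme^h$, where $L_hz:=-(\rme^{2h}z')'+\rme^{2h}z$. The operators $L_h^{-1}\colon W_2^{-1}\to W_2^1$ are bounded uniformly in $h$. The first claim follows from $L_{h_n}^{-1}-L_h^{-1}=L_{h_n}^{-1}(L_h-L_{h_n})L_h^{-1}$ and dominated convergence.

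For the second, note that $L_0^{-1}$ maps $L_2$ boundedly into $W_2^2$. So the norms of $(L_0-L_h)L_0^{-1}\colon L_2\to W_2^{-1}$ and $(\rme^h-1)L_0^{-1}\colon L_2\to L_2$ are at most $C\sup_x\|h\|_{L_2(x,x+1)}$. For $h(\cdot/\eps)$ this quantity tends to zero.
\end{proof}

For example, $h=(1+x^2)^{-1/2}\sin x^2$ gives $\cK(N,L)\le C/(NL^2)$. Thus Theorem~\ref{thm:log} applies to some unbounded potentials.

Fix $\chi\in C_0^\infty(8,11)$ with $0\le\chi\le1$ and $\chi=1$ on $[9,10]$. Both counterexamples have the form
\begin{equation}\label{eq:glue}
 h(x)=\sum_{n\ge1}h_n(\eps_nx),
\end{equation}
where $h_n\in C_0^\infty(1,\infty)$ and $\sup|h_n|\to0$. The numbers $\eps_n$ satisfy $\eps_{n+1}\le\eps_n/2$ and decrease so fast that the summands have disjoint supports. By Lemma~\ref{lem:h}, $S_\eps\to S$ in the norm resolvent sense.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Take $h_n(x):=n^{-1/2}\chi(x/n)\sin x$. The part $V^{(n)}$ of $V$ produced by the $n$th summand is supported in $x\ge1/\eps_n$. It satisfies $x^2|V^{(n)}|\le C_n$, with $C_n$ independent of $\eps_n$. Hence $R\int_R^\infty|V^{(n)}|\le C_n\min\{1,R\eps_n\}$. For sufficiently small $\eps_n$ this is at most $2^{-n}w(R)$ for all $R$, and also $(1+x^2)|V^{(n)}|\le w$. So $V$ obeys the required bounds.

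For $L=1/\eps_n$, each term of $\cK(N,L)$ with index strictly between $9n$ and $10n$ is at least $c/n$, where $c>0$ is absolute. Thus $\cK(N,1/\eps_n)\ge c/2$ for all $n\ge N$, and~\eqref{eq:E} fails. By Theorem~\ref{thm:iff}, so do (a) and (b).
\end{proof}

\subsection{A logarithmic phase shift}
The second example uses a chirp. Muscalu, Tao and Thiele~\cite{MTT} used chirps to produce a logarithmic divergence in the multilinear expansion of eigenfunctions.

\begin{lem}\label{lem:chirp}
For large $T$ let $\delta:=(\log T)^{-1/2}$, $t_T:=T-T^{3/4}$ and
\[
 h^T(x):=\delta T^{-1/2}\chi(x/T)\cos(x^2/2T).
\]
There are $f\in L_2(\bR)$ and $c_0>0$ such that $\|\rme^{-\rmi t_TH_{h^T}}f-\rme^{-\rmi t_TS}f\|\to c_0$ as $T\to\infty$.
\end{lem}

\begin{proof}
Take a nonzero $a\in C_0^\infty(9,10)$ and define $f$ by $\hat f(k)=(4\pi\rmi)^{1/2}a(2k)$. Then
\[
 \rme^{-\rmi tS}f=t^{-1/2}\rme^{\rmi x^2/4t}a(x/t)+o(1)
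\]
in $L_2$ as $t\to+\infty$. For $0\le t\le3T/4$, non-stationary phase shows that this free solution is $O(T^{-\infty})$ on the support of $h^T$. By Duhamel's formula the two evolutions differ by $o(1)$ at $t=3T/4$.

Put $s:=t/T$, $y:=x/T$ and $\varphi:=x^2/2T$. The potential of $H_{h^T}$ equals
\[
 -\delta T^{-1/2}y^2\chi(y)\cos\varphi+\delta^2T^{-1}y^2\chi(y)^2\sin^2\varphi+O(T^{-3/2}).
\]
For $\frac34\le s\le s_T:=1-T^{-1/4}$ we use the approximate solution
\[
 \Psi:=t^{-1/2}\rme^{\rmi x^2/4t}\sum_{|j|\le2}T^{-|j|/2}a_j(s,y)\rme^{\rmi j\varphi}.
\]
Conjugation by the prefactor turns $\rmi\partial_t+\partial_x^2$ into $\rmi(\partial_t+\frac xt\partial_x)+\partial_x^2$. For $j\ne0$ this operator maps $a_j\rme^{\rmi j\varphi}$ to $-jy^2(j+1/s)a_j\rme^{\rmi j\varphi}$, up to terms of order $T^{-1}$. It maps $a_0$ to $\rmi T^{-1}(\partial_s+\frac ys\partial_y)a_0$, up to a term of order $T^{-2}$. So the terms of orders $T^{-1/2}$ and $T^{-1}$ in $(\rmi\partial_t-H_{h^T})\Psi$ cancel if
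\begin{gather*}
 a_{\pm1}=\frac{\delta\chi s}{2(s\pm1)}\,a_0,\qquad
 \Bigl(4\pm\frac2s\Bigr)a_{\pm2}=\frac{\delta\chi}2\,a_{\pm1}+\frac{\delta^2\chi^2}4\,a_0,\\
 \rmi\Bigl(\partial_s+\frac ys\partial_y\Bigr)a_0
 =-\frac{\delta y^2\chi}2(a_1+a_{-1})+\frac{\delta^2y^2\chi^2}2\,a_0
 =\frac{\delta^2y^2\chi^2}{2(1-s^2)}\,a_0 .
\end{gather*}
The last equation is solved by
\[
 a_0(s,vs)=a(v)\rme^{-\rmi\vartheta(s,v)},\qquad
 \vartheta(s,v):=\frac{\delta^2v^2}2\int_{3/4}^s\frac{\sigma^2\chi(v\sigma)^2}{1-\sigma^2}\,\rmd\sigma .
\]
At $s=\frac34$ we have $\chi a_0=0$, so there $\Psi=t^{-1/2}\rme^{\rmi x^2/4t}a(x/t)$.

The functions $a_j$ are supported in $9s\le y\le10s$ and are $O((1-s)^{-1})$. The derivatives $\partial_sa_j$, $\partial_ya_j$ and $\partial_y^2a_j$ are $O((1-s)^{-2})$. These bounds are uniform in $\delta\le1$. Therefore
\[
 \|(\rmi\partial_t-H_{h^T})\Psi\|\le CT^{-3/2}(1-s)^{-2}.
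\]
The integral of this bound over $3T/4\le t\le t_T$ is $O(T^{-1/4})$. The terms of $\Psi$ with $j\ne0$ are also $O(T^{-1/4})$ in $L_2$. Finally, $\vartheta(s_T,v)\to v^2/16$ for $v\in[9,10]$. Duhamel's formula now proves the lemma, with $c_0=\|a(v)(\rme^{-\rmi v^2/16}-1)\|>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
In~\eqref{eq:glue} take $h_n:=h^{T_n}$, where $T_n\to\infty$ and the norm in Lemma~\ref{lem:chirp} exceeds $c_0/2$ for each $T=T_n$. By Lemma~\ref{lem:h}, there is $r_n$ such that this norm still exceeds $c_0/4$ when $h_n$ is replaced by any smooth function bounded by $1$ that equals $h_n$ for $1/r_n<|x|<r_n$. Choose $\eps_n$ inductively, decreasing so fast that $h(\cdot/\eps_n)$ is such a function for every $n$. Then~\eqref{eq:U} fails along $\eps_n$.

It remains to estimate $\cK(N,L)$. Let $\sigma_n^2$ be the sum of the variances of $h_n(\eps_n\,\cdot)$ over the intervals entering $\cK(N,L)$, and put $\lambda_n:=L\eps_n$. We have $\|h_n\|^2+\|h_n'\|^2\le C/\log T_n$. The Poincar\'e inequality, and the bound of a variance by the mean square, give
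\[
 \sigma_n^2\le C\min\{\lambda_n,1/\lambda_n\}/\log T_n .
\]
Moreover, $\sigma_n=0$ unless $(N-1)\lambda_n\le11T_n$, and in that case $\log N\le C(1+|\log\lambda_n|)\log T_n$. By the triangle inequality,
\[
 \bigl(\cK(N,L)\log N\bigr)^{1/2}\le C\sum_n\bigl[(1+|\log\lambda_n|)\min\{\lambda_n,1/\lambda_n\}\bigr]^{1/2}.
\]
Since $\lambda_{n+1}\le\lambda_n/2$, the sum is bounded uniformly in $L$.
\end{proof}

\end{document}
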